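# Sharp limit on atom-mirror entanglement and strong mechanical squeezing in an amplitude-modulated hybrid optomechanical system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an atomic ensemble in an optomechanical cavity and determine the largest atom-mirror entanglement that a modulated drive can produce. Without linearizing the radiation pressure, we show that the atoms are always in the output state of a pure-loss channel whose transmissivity depends only on the atomic cooperativity $C$. The logarithmic negativity is therefore at most $\frac12\ln(1+C)$, and the distillable entanglement is at most $\ln[(1+\sqrt{1+C})/2]$. In the linearized regime we construct stable periodic drives that approach both bounds arbitrarily closely once per period. They work for every cavity linewidth and, for a mirror of sufficiently high quality factor, every thermal decoherence rate. At large $C$, another drive stays within about $\frac12\ln2$ of the negativity bound at all times. Finally, a weak frequency comb and a single ensemble squeeze the mirror to $1/C$ of its zero-point variance deep in the unresolved sideband regime, where two-tone schemes with two auxiliary modes saturate near $\sqrt{2/C}$.

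## I. Introduction

Hybrid optomechanics couples a mirror to an atomic ensemble through a common light field, and so can entangle two very different massive objects. Genes, Vitali and Tombesi [1] showed that a constant drive entangles a mirror with atoms inside the cavity. In a cascaded geometry, unconditional schemes have been developed [2] and spin-membrane entanglement has been observed [3]. For three modes coupled as in Ref. [1], the benchmark is the reservoir engineering of Wang and Clerk [4]. It gives a logarithmic negativity $E_N\simeq\frac12\ln(C/2)$ in our notation, assuming resolved sidebands and cold baths. The upper bounds known to us concern other questions, such as feedback at a fixed Hamiltonian [5] or the thermal noise that forbids entanglement altogether [6].

Mechanical squeezing is a second goal. Two-tone driving produces arbitrarily large squeezing when the sidebands are resolved [7]. When they are not, the counter-rotating terms can be suppressed by two auxiliary cavities [8] or two ensembles [9]. Reference [9] finds that one ensemble is not enough for its two-tone drive to pass 3 dB.

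Periodic modulation of the drive helps with both tasks [10]. Bai, Wang, Zhang, Liu and Wang [11] applied it to the system of Ref. [1]. For drives with a few Fourier components, they found numerically that the entanglement increases and tolerates larger cavity decay and thermal noise, and that squeezing appears in the unresolved sideband regime. Their work leaves open how far modulation can go.

In this paper we answer this question for the peak entanglement. We prove a bound that holds for all drives and construct drives that approach it. At large $C$ the optimum exceeds the value of Ref. [4] by $\frac12\ln2$, and it does not require resolved sidebands or a cold mirror. We also show that one ensemble suffices for arbitrarily strong squeezing. All results are analytical.

Section II introduces the model, and Sec. III treats the first moments and fluctuations. Section IV derives the bound. Section V constructs drives that reach it or come close. Section VI treats squeezing, and Sec. VII concludes.

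## II. Model and Hamiltonian

We use the model of Refs. [1,11], with the weakly excited ensemble described by a bosonic mode $c$. In the frame of the laser ($\hbar=1$),

$$
H=\delta_aa^\dagger a+\Delta_cc^\dagger c+\frac{\omega_m}{2}(q^2+p^2)+G_0(a^\dagger c+c^\dagger a)-ga^\dagger a\,q+i[E(t)a^\dagger-E^*(t)a]. \tag{1}
$$

The complex amplitude $E(t)$ and the two detunings are at our disposal. The state obeys

$$
\dot\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho+2\gamma_a\mathcal D[c]\rho+\mathcal L_m\rho, \tag{2}
$$

where $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$.

In the explicit schemes, $\mathcal L_m$ describes Brownian motion, with friction $-\gamma_mp$ and momentum diffusion $D_m=\gamma_m(2n_{\rm th}+1)$. We add the position diffusion $d_q=\gamma_m^2/(4D_m)$, the smallest that makes the evolution completely positive [12]. We write $\gamma_{\rm th}=(D_m+d_q)/2$, so that $\gamma_m\le2\gamma_{\rm th}$.

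The central parameters are

$$
C=\frac{G_0^2}{\kappa\gamma_a},\qquad \eta=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}. \tag{3}
$$

They satisfy $4\eta/(1-\eta)^2=C$ and $(1+\eta)/(1-\eta)=\sqrt{1+C}$.

## III. Dynamics of the first moments and quantum fluctuations

Following Ref. [11], we prescribe the effective coupling $G(t)=\sqrt2g\langle a(t)\rangle$ and then recover the drive. For a $\tau$-periodic $G$, take the periodic solutions of

$$
\langle\ddot q\rangle+\gamma_m\langle\dot q\rangle+\omega_m^2\langle q\rangle=\frac{\omega_m|G|^2}{2g},\qquad
\langle\dot c\rangle=-(\gamma_a+i\Delta_c)\langle c\rangle-iG_0\langle a\rangle. \tag{4}
$$

The required drive is $E=\langle\dot a\rangle+(\kappa+i\Delta_a)\langle a\rangle+iG_0\langle c\rangle$, where $\Delta_a=\delta_a-g\langle q\rangle$. If $|G|$ is constant, then so is $\Delta_a=\delta_a-|G|^2/(2\omega_m)$.

For $g\to0$ at fixed $G(t)$, the fluctuations, denoted by the same letters, obey

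$$
\begin{aligned}
\dot q&=\omega_mp,\qquad \dot p=-\omega_mq-\gamma_mp+(G^*a+Ga^\dagger)/\sqrt2,\\
\dot a&=-(\kappa+i\Delta_a)a-iG_0c+iGq/\sqrt2,\\
\dot c&=-(\gamma_a+i\Delta_c)c-iG_0a .
\end{aligned}\tag{5}
$$

Here and below the noise terms implied by Eq. (2) are understood.

Over one period the covariance matrix (CM) changes as $V\mapsto MVM^T+Y$, where $M$ is the monodromy matrix and $Y$ is the accumulated noise. We call a drive *stable* if $M$ has spectral radius below one. The classical orbit is then locally attracting, and every CM converges to the periodic solution with $V(0)=\sum_{k\ge0}M^kY(M^T)^k$.

This solution depends continuously on $M$ and $Y$, and stability is an open condition. Two kinds of modification therefore preserve stability and change $V(t)$ uniformly by an arbitrarily small amount:

1. a change of the coefficients that is sufficiently small in the time-integrated norm, by Gronwall's inequality;
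2. the replacement of bounded, sufficiently rapidly oscillating coefficients by their averages, by integration by parts.

We also use a standard witness. For a two-mode Gaussian state, $E_N=\max(0,-\ln2\tilde\nu)$, where $\tilde\nu$ is the smaller symplectic eigenvalue of the partially transposed CM [13]. Let $L=L_c+L_m$ be linear in the atomic and mechanical fluctuations. Williamson's normal form of the partially transposed CM gives

$$
e^{-E_N}\le\frac{\langle\{L,L^\dagger\}\rangle}{\big|[L_c,L_c^\dagger]-[L_m,L_m^\dagger]\big|}. \tag{6}
$$

## IV. Limit on the atom-mirror entanglement for an arbitrary external driving

Let $\mathcal E_\eta$ be the pure-loss channel of transmissivity $\eta$ acting on the atomic mode. Let $E_D$ denote the distillable entanglement in natural units.

**Theorem 1.** *Suppose the atoms start in their ground state. For every drive, every $g$ and every physical environment of the mirror, the solution of Eq. (2) has the form $\rho(t)=\mathcal E_\eta\sigma(t)$, where $\sigma(t)$ is a density operator. Consequently, at all times,*

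$$
E_N\le\tfrac12\ln(1+C),\qquad E_D\le\ln\frac{1+\sqrt{1+C}}{2}. \tag{7}
$$

*Proof.* Split the generator as $\mathcal L_0+\mathcal L_B(t)$. The part $\mathcal L_0$ contains the atomic detuning, the atom-cavity coupling and the losses $\kappa$ and $\gamma_a$. The remainder $\mathcal L_B$ does not act on the atoms, so it commutes with $\mathcal E_\eta$. A non-Markovian mirror bath is covered by including its modes in $\rho$.

The channel $e^{t\mathcal L_0}$ maps a coherent state with amplitudes $z=(z_a,z_c)^T$ to the one with amplitudes $e^{-Kt}z$. Likewise, $\mathcal E_\eta$ maps $z$ to $Sz$, where $S=\mathrm{diag}(1,\sqrt\eta)$. The matrix $K$ and its conjugate by $S$ are

$$
K=\begin{pmatrix}\kappa&iG_0\\ iG_0&\gamma_a+i\Delta_c\end{pmatrix},\qquad
\tilde K=S^{-1}KS=\begin{pmatrix}\kappa&iG_0\sqrt\eta\\ iG_0/\sqrt\eta&\gamma_a+i\Delta_c\end{pmatrix}. \tag{8}
$$

Equation (3) gives $G_0(1-\eta)/(2\sqrt\eta)=\sqrt{\kappa\gamma_a}$ and $G_0(1+\eta)/(2\sqrt\eta)=\tilde G_0$, with $\tilde G_0=\sqrt{G_0^2+\kappa\gamma_a}$. Hence

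$$
\tilde K=j^\dagger j+i\begin{pmatrix}0&\tilde G_0\\ \tilde G_0&\Delta_c\end{pmatrix},\qquad j=(\sqrt\kappa,\,-i\sqrt{\gamma_a}).
$$

This is the amplitude matrix of the Lindblad generator

$$
\tilde{\mathcal L}_0\sigma=-i\big[\Delta_cc^\dagger c+\tilde G_0(a^\dagger c+c^\dagger a),\sigma\big]+2\mathcal D\big[\sqrt\kappa\,a-i\sqrt{\gamma_a}\,c\big]\sigma. \tag{9}
$$

Since $e^{-Kt}S=Se^{-\tilde Kt}$, the channels $e^{t\mathcal L_0}\mathcal E_\eta$ and $\mathcal E_\eta e^{t\tilde{\mathcal L}_0}$ agree on all coherent-state projectors. These projectors span a dense subspace of the trace class, so the two channels are equal. It follows that

$$
(\mathcal L_0+\mathcal L_B)\,\mathcal E_\eta=\mathcal E_\eta\,(\tilde{\mathcal L}_0+\mathcal L_B).
$$

Let $\sigma(t)$ evolve under the Lindblad generator $\tilde{\mathcal L}_0+\mathcal L_B(t)$ from $\sigma(0)=\rho(0)$. The atomic ground state is unchanged by $\mathcal E_\eta$, so $\mathcal E_\eta\sigma(t)$ solves Eq. (2) with the correct initial condition. Tracing out the cavity and the bath preserves this form.

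For any state $\sigma$, the partial transpose of $\mathcal E_\eta\sigma$ has trace norm at most $(1+\eta)/(1-\eta)$. This is the Holevo-Werner bound [14], derived in Appendix A, and it gives the first inequality.

The state $\mathcal E_\eta\sigma$ can be distributed by one use of a pure-loss channel. Its distillable entanglement therefore cannot exceed the two-way capacity of that channel, which is $-\ln(1-\eta)$ [15]. This gives the second inequality. ∎

The two independent losses are thus equivalent to one collective loss followed by a fixed attenuator on the atoms. No operation on the cavity or the mirror can undo that attenuator.

The proof applies unchanged to the linearized model. It also allows arbitrary additional non-Gaussian control of the cavity and the mirror. If part of the cavity output is detected or fed back, that part belongs to $\mathcal L_B$, and $\kappa$ in Eq. (3) becomes the remaining loss rate. A stable periodic regime of Eq. (5) forgets its initial state, so it always obeys Eq. (7).

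The rescaling in Eq. (8) is an imaginary gauge transformation of the kind used in Ref. [16]. The number $\eta$ is known as the optimal efficiency of a cavity single-photon source [17]. Theorem 1 shows that it constrains the entire quantum state.

## V. Atom-mirror entanglement at and near the limit

### A. A modulation that reaches the limit

We first reduce the problem to an ideal resolved-sideband model with a noiseless mirror mode $b$:

$$
\dot a=-\kappa a-iG_0c+ih_+b^\dagger+ih_-b,\qquad
\dot c=-\gamma_ac-iG_0a,\qquad
\dot b=ih_+a^\dagger+ih_-a. \tag{10}
$$

**Lemma.** *Let $h_\pm(t)$ be real, piecewise continuous and periodic, and suppose Eq. (10) is stable. Fix any $\omega_m$ and $D_m$ and any accuracy. There is a periodic drive with constant $|G|$ such that, for all sufficiently small $\gamma_m$, Eq. (5) is stable and reproduces the periodic CM of Eq. (10) to that accuracy at all times. The mode $b$ is related to $(q,p)$ by a local squeezing and rotation.*

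The proof is in Appendix B. It uses a far-detuned carrier as an optical spring, which raises the mechanical frequency and dilutes the thermal noise [18].

**Theorem 2.** *Fix $\kappa,\omega_m,G_0,\gamma_a,D_m>0$, a number $N>0$ and an accuracy. There is a periodic drive that, for all sufficiently small $\gamma_m$, is stable and prepares the following state once per period, to that accuracy in the CM: a two-mode squeezed vacuum of $b$ and $c$ with $N$ quanta per mode, followed by $\mathcal E_\eta$. Both bounds in Eq. (7) are therefore exact suprema over periodic drives and mechanical quality factors.*

*Proof.* By the Lemma it suffices to work with Eq. (10). Each period consists of an entangling stage and a reset.

*Entangling stage.* Start from the vacuum and set $h_-=0$ for $0\le t\le T$. The equations close on $(a,c,b^\dagger)$, and their noise inputs are annihilation operators. Therefore

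$$
(a,c,b^\dagger)=(ir_a,r_c,r_b)\,b^\dagger(0)+\text{annihilation operators of vacuum modes},
$$

where

$$
\dot r_a=-\kappa r_a-G_0r_c+h_+r_b,\qquad \dot r_c=-\gamma_ar_c+G_0r_a,\qquad \dot r_b=h_+r_a, \tag{11}
$$

and $(r_a,r_c,r_b)=(0,0,1)$ at $t=0$.

We solve these equations backwards, as in the design of cavity memories [19]. Choose a real $C^1$, piecewise $C^2$ function $f$ with $f(0)=\dot f(0)=0$, $f(T)=1$ and $\dot f(T)=-\gamma_a$. For $R>0$ set

$$
\begin{aligned}
r_c&=Rf,\qquad r_a=R(\dot f+\gamma_af)/G_0,\\
r_b&=\Big[1+r_a^2+r_c^2+2\int_0^t(\kappa r_a^2+\gamma_ar_c^2)\,dt'\Big]^{1/2},\\
h_+&=(\dot r_a+\kappa r_a+G_0r_c)/r_b .
\end{aligned}\tag{12}
$$

The first two equations in (11) hold by construction. Differentiating $r_b^2$ gives $r_b\dot r_b=r_a(\dot r_a+\kappa r_a+G_0r_c)=h_+r_ar_b$, which is the third.

At $t=T$ we have $r_a=0$. Put $N=r_b(T)^2-1$ and $\eta_f=R^2/N$. The independent nonzero atom-mirror moments are

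$$
\langle b^\dagger b\rangle=N,\qquad\langle c^\dagger c\rangle=\eta_fN,\qquad\langle bc\rangle=\sqrt{\eta_fN(N+1)}. \tag{13}
$$

These describe a two-mode squeezed vacuum followed by a loss $\eta_f$ on the atoms.

Let $s=\gamma_a\sqrt{1+C}$. Using $\gamma_a^2Cf^2+(\dot f+\gamma_af)^2=(\dot f-sf)^2+2(s+\gamma_a)f\dot f$, we obtain

$$
\frac1{\eta_f}=1+2\int_0^T\Big[\gamma_af^2+\frac{(\dot f+\gamma_af)^2}{\gamma_aC}\Big]dt
=\frac1\eta+\frac{2}{\gamma_aC}\int_0^T(\dot f-sf)^2dt. \tag{14}
$$

This does not depend on $R$, so $R$ can be chosen to give any $N$.

Now take $f=e^{s(t-T)}\varphi(t)$. Let $\varphi$ rise smoothly from $0$ to $1$ on $[0,1/s]$ and equal $1$ until $T-\delta$. On $[T-\delta,T]$ take

$$
\varphi=1+(s+\gamma_a)(T-t)\,[1-(T-t)/\delta]^2 .
$$

The boundary conditions on $f$ hold, and the last integral in Eq. (14) is $O(e^{-2sT})+O(\delta)$. Hence $\eta_f\to\eta$.

*Reset.* Set $h_+=0$ and keep $h_->0$ constant for a time $T_r$. The network is now passive. An undamped eigenvector would need $a=c=0$, and then also $b=0$, so every mode relaxes to the vacuum. As $T_r\to\infty$ with the entangling stage fixed, $M\to0$. The cycle is then stable, and each entangling stage starts arbitrarily close to the vacuum.

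*Entanglement.* For the state (13) with $\eta_f=\eta$,

$$
2\tilde\nu=1+(1+\eta)N-\sqrt{(1+\eta)^2N^2+4\eta N}\ \longrightarrow\ \frac{1-\eta}{1+\eta}\qquad(N\to\infty).
$$

Its coherent information is $S(N)-S((1-\eta)N)$, where $S(n)=(n+1)\ln(n+1)-n\ln n$. This quantity is a lower bound on $E_D$ [15,20], and it tends to $-\ln(1-\eta)$. Both expressions are continuous in the CM. ∎

### B. Entanglement at all times

The reset interrupts the entanglement. Avoiding the interruption costs at most about $\frac12\ln2$.

**Theorem 3.** *Fix $\kappa,\omega_m,G_0,D_m$ and let $\gamma_a\to0$. For each small $\gamma_a$ there is a periodic drive that, for sufficiently small $\gamma_m$, is stable and gives*

$$
E_N(t)\ge\tfrac12\ln(C/2)-O(C^{-1/4})\quad\text{for all }t. \tag{15}
$$

*Proof.* We synthesize the scheme of Ref. [4], including the cold mirror damping that it needs. In Eq. (10) take $h_+$ constant and $h_-=\dot\theta$, with $\theta=\vartheta\sin\nu t$. The rotation

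$$
a=a_1\cos\theta+ib_1\sin\theta,\qquad b=b_1\cos\theta+ia_1\sin\theta
$$

removes the $h_-$ term.

For $\nu\to\infty$ we average over the oscillation, and all terms odd in $\theta$ drop out. The result is Eq. (10) for $(a_1,c,b_1)$ with $h_-=0$ and parameters

$$
G_1=G_0\overline{\cos\theta},\qquad h_1=h_+\overline{\cos2\theta},\qquad\kappa_1=\kappa\overline{\cos^2\theta}.
$$

In addition, $b_1$ acquires a vacuum loss of amplitude rate $\kappa\overline{\sin^2\theta}$.

Choose $\vartheta=O(\gamma_a^{1/2})$ so that this rate equals $\gamma_a$. Choose $h_+$ so that $\mathcal G^2\equiv G_1^2-h_1^2=G_0\sqrt{2\kappa\gamma_a}$. Define the Bogoliubov modes

$$
d=(G_1c-h_1b_1^\dagger)/\mathcal G,\qquad e=(G_1b_1-h_1c^\dagger)/\mathcal G .
$$

Each decays at rate $\gamma_a$ into a bath of occupation $n_0=h_1^2/\mathcal G^2$. The mode $e$ has no Hamiltonian coupling, and $d$ has a beam-splitter coupling $\mathcal G$ to $a_1$. The averaged system is therefore stable.

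In the steady state, the excitation current from $d$ to $a_1$ is

$$
2\gamma_a(n_0-n_d)=2\kappa_1n_a=\frac{2\mathcal G^2(n_d-n_a)}{\kappa_1+\gamma_a}.
$$

Thus $n_a\le n_d$ and

$$
n_d=n_0\frac{\gamma_a[\kappa_1(\kappa_1+\gamma_a)+\mathcal G^2]}{(\kappa_1+\gamma_a)(\kappa_1\gamma_a+\mathcal G^2)}=\frac12+O(\gamma_a^{1/2}). \tag{16}
$$

Apply Eq. (6) to the operator

$$
L=G_1c-h_1b^\dagger=\mathcal Gd+h_1\big[(1-\cos\theta)b_1^\dagger+ia_1^\dagger\sin\theta\big].
$$

Since $\langle b_1^\dagger b_1\rangle=O(n_0^2)=O(1/\gamma_a)$, the bracket has root-mean-square size $O(\gamma_a^{1/2})$. The first term has size $O(\gamma_a^{1/4})$ and dominates. Therefore

$$
e^{-E_N}\le\frac{\mathcal G^2(2n_d+1)}{G_1^2+h_1^2}\,[1+O(\gamma_a^{1/4})]=\sqrt{2/C}\,[1+O(C^{-1/4})].
$$

The Lemma transfers this result to Eq. (5). ∎

### C. Entanglement at a fixed optomechanical coupling

The optical spring in the Lemma needs a strong drive. The $\frac12\ln C$ scaling is also available at any fixed coupling, by switching a dispersive two-mode squeezing interaction on and off.

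**Theorem 4.** *Fix $\kappa,\omega_m,G_0,G>0$, take $\gamma_m>0$, and let $\gamma_\Sigma=\gamma_a+\gamma_{\rm th}\to0$. Alternate dark intervals with pulses of constant coupling $G$ and detunings*

$$
\Delta_a=\Delta\equiv\sqrt{\kappa(G_0^2+G^2/2)/\gamma_\Sigma},\qquad\Delta_c=-\omega_m+(G_0^2+G^2/2)/\Delta .
$$

*With a suitable switch-on and sufficiently long pulses and dark intervals, the drive is stable. At the end of each pulse,*

$$
E_N\ge\frac12\ln\frac{G_0^2}{(2+4G_0^2/G^2)\,\kappa\gamma_\Sigma}-O(\gamma_\Sigma^{1/4}). \tag{17}
$$

The proof is in Appendix C.

As an example, take the parameters of Fig. 8(b) of Ref. [11]: $\kappa=10$, $G_0=6$, $\gamma_a=10^{-3}$ and $\gamma_m=10^{-6}$ in units of $\omega_m$, with $n_{\rm th}=100$. Then $C=3600$, and no drive can exceed $E_N\approx4.09$. At $G=2G_0$ the leading term of Eq. (17) is about $3.50$.

## VI. Mechanical squeezing in the unresolved sideband regime with a single ensemble

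Set $\delta_a=\Delta_c=0$. The cavity response is then

$$
\chi(\nu)=\Big[\kappa-i\nu+\frac{G_0^2}{\gamma_a-i\nu}\Big]^{-1},\qquad\chi_0\equiv\chi(0)=\frac1{\kappa(1+C)}.
$$

The atoms create one dip, at $\nu=0$. This dip is used for cooling in Ref. [21]. A two-tone squeezing drive has counter-rotating terms at two frequencies, which is why Refs. [8,9] use two dips. We instead choose a drive whose heating process occurs at a single frequency:

$$
G(t)=\frac{\epsilon}{u(t)},\qquad u(t)=e^{i\omega_mt}\cosh r+e^{-i\omega_mt}\sinh r. \tag{18}
$$

This is a comb of tones with geometrically decreasing amplitudes. Define

$$
x=\tanh r,\qquad\Gamma_0=\tfrac14\epsilon^2(1-x^2),\qquad\bar\chi=(1-x^2)\sum_{k\ge1}x^{2k-2}\chi(2k\omega_m).
$$

**Theorem 5.** *Suppose $\mathrm{Re}\,\bar\chi>\chi_0$. In the weak-coupling limit $\epsilon\to0$ at fixed $\gamma_{\rm th}/\epsilon^2$, the drive (18) is stable. A rotating quadrature $P$ of the mirror satisfies*

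$$
2\langle P^2\rangle\le\frac{e^{-2r}\,\mathrm{Re}\,\bar\chi+\chi_0+\gamma_{\rm th}/\Gamma_0}{\mathrm{Re}\,\bar\chi-\chi_0}. \tag{19}
$$

*Proof.* The intensity $|G|^2$ contains only even harmonics of $\omega_m$. Equation (4) then gives $\Delta_a=O(\epsilon^2)$, which does not contribute at leading order.

Introduce the mode $\beta$ through

$$
q=(u^*\beta+u\beta^\dagger)/\sqrt2,\qquad p=(\dot u^*\beta+\dot u\beta^\dagger)/(\sqrt2\,\omega_m).
$$

It is constant under free motion. The usual rotating-frame annihilation operator of the mirror is $b=\beta\cosh r+\beta^\dagger\sinh r$. The interaction Hamiltonian is exactly

$$
-\frac\epsilon2\,a^\dagger\big[\beta^\dagger+w(t)\beta\big]+\text{H.c.},\qquad
w=\frac{u^*}{u}=x+(1-x^2)\sum_{k\ge1}(-x)^{k-1}e^{-2ik\omega_mt}. \tag{20}
$$

The only component containing $\beta^\dagger$ is $\beta^\dagger+x\beta=b^\dagger/\cosh r$, and it lies in the dip. Every other component is proportional to $\beta$.

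The cavity and atoms form a Gaussian vacuum bath with spectrum $2\,\mathrm{Re}\,\chi(\nu)$ and exponentially decaying correlations. In the weak-coupling limit [22], each Fourier component of Eq. (20) contributes its own dissipator. Summing them gives

$$
\dot\rho_m=2\Gamma_0\big(\mathrm{Re}\,\bar\chi\,\mathcal D[\beta]+\chi_0\mathcal D[b^\dagger]\big)\rho_m-i\Gamma_0\,\mathrm{Im}\,\bar\chi\,[\beta^\dagger\beta,\rho_m]+\bar{\mathcal L}_m\rho_m. \tag{21}
$$

The averaged Brownian term $\bar{\mathcal L}_m$ adds damping $\gamma_m/2$ and diffusion $\gamma_{\rm th}$ to each quadrature of $b$.

In the quadratures of $\beta$, the drift is a rotation combined with damping at the rate

$$
\Gamma_\beta=\Gamma_0(\mathrm{Re}\,\bar\chi-\chi_0)+\gamma_m/2>0 .
$$

The largest eigenvalue of the diffusion matrix is $\Gamma_0\mathrm{Re}\,\bar\chi+(\Gamma_0\chi_0+\gamma_{\rm th})e^{2r}$. Every steady quadrature variance of $\beta$ is at most this eigenvalue divided by $2\Gamma_\beta$. Finally,

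$$
P=\frac{b-b^\dagger}{i\sqrt2}=e^{-r}\,\frac{\beta-\beta^\dagger}{i\sqrt2},
$$

which gives Eq. (19). ∎

When the thermal term is negligible, two consequences follow. First, at fixed $\kappa$, $\omega_m$, $G_0$ and $r$, the bound tends to $e^{-2r}$ as $\gamma_a\to0$. One ensemble therefore permits any degree of squeezing at any sideband ratio.

Second, at fixed $C$ and $r$, consider the regime $G_0^2/\kappa\ll\omega_m\ll\kappa$. There $\kappa\,\mathrm{Re}\,\bar\chi\to1$, and the bound becomes

$$
2\langle P^2\rangle\le\frac{1+(1+C)e^{-2r}}{C}\ \longrightarrow\ \frac1C\qquad(r\to\infty). \tag{22}
$$

In the same units, the weak-coupling optimum of Ref. [8] saturates at about $\sqrt{2/C}$ or above, where $C$ is the cooperativity of each of its two auxiliary modes. At large $C$ the comb thus doubles the attainable squeezing in decibels, using one auxiliary mode.

## VII. Conclusions

The atoms in a driven optomechanical cavity always sit behind an effective loss channel fixed by their cooperativity. This limits the atom-mirror negativity to $\frac12\ln(1+C)$ and the distillable entanglement to $\ln[(1+\sqrt{1+C})/2]$, even in the nonlinear model. Stable periodic modulation approaches both values for any cavity linewidth and thermal decoherence rate. A weak comb gives mechanical squeezing that improves linearly with $C$.

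The constructions have limitations. They use the linearized dynamics and the bosonic description of the atoms. Approaching Eq. (7) ever more closely requires increasing drive strength and mechanical quality factor. The bound is reached once per period, and the optimum for uninterrupted entanglement is determined here only to within $\frac12\ln2$ at large $C$. We do not claim that the squeezing in Eq. (22) is optimal.

## Appendix A: Negativity after a pure-loss channel

Let $\Theta$ denote transposition of the atomic mode. The map $\Theta\mathcal E_\eta$ transforms a symmetrically ordered characteristic function as

$$
\Phi(\xi)\mapsto\Phi(-\sqrt\eta\,\xi^*)\,e^{-(1-\eta)|\xi|^2/2}.
$$

The same transformation results from a two-mode squeezer with output $\sqrt\eta\,c^\dagger+\sqrt{1+\eta}\,v$, if the ancilla $v$ is assigned the nonpositive operator

$$
W=(1+\eta)\sum_{n\ge0}(-\eta)^n|n\rangle\langle n| .
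$$

Indeed, the characteristic function of $W$ is $\exp[-(1-\eta)|\xi|^2/(2(1+\eta))]$.

Unitaries and partial traces do not increase the trace norm. Hence $\|\Theta\mathcal E_\eta\sigma\|_1\le\|\sigma\otimes W\|_1=(1+\eta)/(1-\eta)$.

## Appendix B: Derivation of the effective resolved-sideband model

By Sec. III we may assume that $h_\pm$ are smooth. We first set $\gamma_m=d_q=0$, keeping $D_m$ fixed. Choose frequencies $\Omega>\omega_m$ and $\Lambda$ that are multiples of $2\pi/\tau$, and define

$$
K_s=\Omega^2/\omega_m-\omega_m,\qquad G_s=\sqrt{K_s\Lambda},\qquad h=2\sqrt{\Omega/\omega_m}\,\big(h_+e^{-i\Omega t}+h_-e^{i\Omega t}\big).
$$

Use the coupling

$$
G(t)=G_s\exp\Big[-i\Lambda t+\frac{2i}{G_s}\,\mathrm{Im}\big(he^{i\Lambda t}\big)\Big]. \tag{B1}
$$

Its modulus is constant, so $\delta_a=G_s^2/(2\omega_m)$ gives $\Delta_a=0$ exactly. We also take $\Delta_c=0$.

*First limit: $\Lambda\to\infty$ at fixed $\Omega$.* Expanding Eq. (B1) gives

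$$
G=G_se^{-i\Lambda t}+h-h^*e^{-2i\Lambda t}+O(\Lambda^{-1/2}).
$$

Define

$$
\zeta=-\frac{G_se^{-i\Lambda t}-\frac12h^*e^{-2i\Lambda t}}{\sqrt2\,\Lambda}=O(\Lambda^{-1/2}).
$$

Up to terms $O(\Lambda^{-1/2})$, it satisfies $\dot\zeta=i(G-h)/\sqrt2$ and $\sqrt2\,\mathrm{Re}(G^*\zeta)=-K_s$.

Substitute $a=\tilde a+\zeta q$ and $p=\tilde p+i\zeta^*\tilde a-i\zeta\tilde a^\dagger$ in Eq. (5). The large oscillating terms cancel, leaving

$$
\begin{aligned}
\dot q&=\omega_m\tilde p,\qquad\dot{\tilde p}=-(\omega_m+K_s)q+(h^*\tilde a+h\tilde a^\dagger)/\sqrt2,\\
\dot{\tilde a}&=-\kappa\tilde a-iG_0c+ihq/\sqrt2,\qquad\dot c=-\gamma_ac-iG_0\tilde a .
\end{aligned}\tag{B2}
$$

The errors in the drift and noise coefficients are uniformly $O(\Lambda^{-1/2})$. The substitution is periodic and tends to the identity.

*Second limit: $\Omega\to\infty$.* The mirror in Eq. (B2) has frequency $\Omega$. Put

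$$
q=\sqrt{\frac{\omega_m}{2\Omega}}\,\big(be^{-i\Omega t}+b^\dagger e^{i\Omega t}\big),\qquad
\tilde p=-i\sqrt{\frac{\Omega}{2\omega_m}}\,\big(be^{-i\Omega t}-b^\dagger e^{i\Omega t}\big).
$$

Equation (B2) becomes Eq. (10) with two corrections. One consists of bounded terms proportional to $e^{\pm2i\Omega t}$, which average out. The other is a thermal diffusion of $b$ of order $D_m\omega_m/\Omega$, which vanishes.

To reach a prescribed accuracy, choose $\Omega$ large and then $\Lambda$ large. With both fixed, the coefficients depend continuously on $\gamma_m$ and on $d_q=\gamma_m^2/(4D_m)$. The conclusion therefore persists for all sufficiently small $\gamma_m$. ∎

## Appendix C: Entanglement under on-off modulation

To keep $\Delta_a$ constant during a pulse, switch on in two steps. First apply the intensity $G^2/(1+e^{-\pi\gamma_m/2\omega_d})$ for a time $\pi/\omega_d$, where $\omega_d^2=\omega_m^2-\gamma_m^2/4$. By Eq. (4), this brings the mirror from rest to rest at its new equilibrium. Then apply the full intensity. The jumps can be smoothed by Sec. III.

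During the pulse the drift is constant, and $\gamma_a,\gamma_m=O(\Delta^{-2})$. Let $b=(q+ip)/\sqrt2$ and $J=G_0c-\frac G2(b+b^\dagger)$. For the four eigenvalues of order one, the cavity equation gives $a=-J/\Delta+O(\Delta^{-2})$. Up to $O(\Delta^{-2})$, the slow eigenvalue problem is that of the Hamiltonian

$$
\Delta_cc^\dagger c+\omega_mb^\dagger b-J^\dagger J/\Delta .
$$

Our choice of $\Delta_c$ makes the shifted frequencies of $c$ and $b^\dagger$ equal. Their resonant coupling is $\Gamma(cb+c^\dagger b^\dagger)$, with $\Gamma=G_0G/(2\Delta)$.

Degenerate perturbation theory then gives an exact eigenoperator of the drift,

$$
L_0=c+ib^\dagger+\lambda a+\lambda'a^\dagger+\ldots,
$$

with decay rate $\Gamma[1+O(\Delta^{-1})]$. The omitted terms are atomic and mechanical operators with coefficients $O(\Delta^{-1})$. Matching the coefficients of $a$ and $a^\dagger$ gives, to leading order,

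$$
\lambda=\frac{G/2-iG_0}{i\Delta},\qquad\lambda'=\frac{iG}{2\Delta}.
$$

The noise increases $\langle\{L_0,L_0^\dagger\}\rangle$ at the leading-order rate

$$
2\gamma_\Sigma+2\kappa(|\lambda|^2+|\lambda'|^2)=4\gamma_\Sigma .
$$

From any initial CM, this variance therefore tends to $(2\gamma_\Sigma/\Gamma)[1+O(\Delta^{-1})]$, which is of order $\Delta^{-1}$.

The cavity-like eigenoperator $F=a+O(\Delta^{-1})$ decays at the rate $\kappa+O(\Delta^{-1})$, and its limiting variance is $O(1)$. Subtracting $O(\Delta^{-1})$ multiples of $F$ and $F^\dagger$ from $L_0$ removes the cavity components. This leaves an atom-mirror operator $L=c+ib^\dagger+O(\Delta^{-1})$, whose variance differs from that of $L_0$ by a relative amount $O(\Delta^{-1/2})$. Equation (6) gives

$$
e^{-E_N}\le\frac{\gamma_\Sigma}{\Gamma}\,[1+O(\Delta^{-1/2})],
$$

which is Eq. (17).

During the dark interval, the cavity and atoms form a damped passive network and the mirror relaxes freely. As this interval grows with the pulse fixed, the residual mean motion and the monodromy matrix both tend to zero. The cycle is then stable, and each pulse starts arbitrarily close to thermal equilibrium. ∎
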